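\documentclass[fleqn]{article}
\usepackage{times,amsmath,bm}
\renewcommand{\vec}{\bm}
\begin{document}

\title{Spin-sensitive Bleaching in QWs with Arbitrary Band Mixing and Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spin-sensitive bleaching of inter-subband absorption in $p$-type QWs is analyzed for arbitrary mixing of heavy and light holes and arbitrary degeneracy of the hole gas. It is shown that the response linear in the helicity saturates at $I_{ss}=\hbar\omega/(\tau_sL_W\,\partial\alpha/\partial p)$, whatever the spin selection rules. The formula used so far to extract the spin relaxation time $\tau_s$ is the special case $\alpha\propto p$, and sharp bounds on its error are given. For non-degenerate holes a relation at constant absorbed power separates $I_{ss}$ from heating. Two sum rules, one of them valid for interacting holes, yield $\tau_s$ from the spectrum of $I_{ss}$ without a calculated absorption coefficient. Allowed heavy-to-light hole transitions at the zone center are found to be at least 95\% spin selective in GaAs QWs of any orientation.
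\end{abstract}

\section{Introduction}

A spin device operating with a single type of carriers is limited by the spin lifetime of these carriers, which is therefore best measured in the absence of electron-hole pairs. Bleaching of inter-subband absorption by circularly polarized radiation provides such a measurement in $p$-type quantum wells (QWs)~\cite{PRL02}. The spin relaxation time is obtained from the spin-controlled saturation intensity $I_{ss}$ as~\cite{PRL02,Schneider03,JAP04,review}
\begin{equation}
\tau_s^{(0)}=\frac{\hbar\omega p_s}{\alpha_0L_WI_{ss}}\;,
\label{old}
\end{equation}
where $p_s$ is the hole density, $L_W$ the QW width and $\alpha_0$ the linear absorption coefficient. The latter has been calculated numerically with a phenomenological line width~\cite{Schneider03,JAP04}. The same works suggest that band mixing raises $I_{ss}$ by a multiplicative factor. This factor was neglected in~\cite{JAP04}, where an orientation efficiency of about 80\% was computed and heating of the holes was left as an open problem.

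Equation~(\ref{old}) rests on a rate equation in which each spin state absorbs in proportion to its population. In such a model a constant efficiency cancels from the saturation intensity, as is implicit in~\cite{PRL02} and familiar from optical pumping of atoms~\cite{Happer}. Light-induced spin relaxation is also known for quantum dots~\cite{Smirnov}. Holes in a QW, however, may be degenerate, and both the strength and the axis of their selection rule vary with the wave vector. Here we derive the relation that replaces Eq.~(\ref{old}) under these conditions, and we show that it allows $\tau_s$ to be determined with neither the selection rules nor $\alpha_0$ as input.

\section{Theory}

We consider a QW of arbitrary profile and growth direction $z$ at normal incidence of radiation with photon flux $\Phi=I/\hbar\omega$. Three assumptions are made.
\begin{itemize}
\item[(i)] Collisions thermalize the lowest subband $hh1$ within a time $\tau^*$ that is short compared to $\tau_s$, to the spin precession period and to the inverse optical transition rate. We work to leading order in $\tau^*$. The small spin splitting of $hh1$ then enters only through $\tau_s$.
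\item[(ii)] Holes in the higher subbands are unpolarized, their occupations depend on the wave vector only through the energy, and they return to $hh1$ unpolarized.
\item[(iii)] Non-radiative spin relaxation is linear. It is described by a symmetric tensor $\hat\tau_s$ with principal values $\tau_a$.
\end{itemize}
Loss of spin in the higher subbands and linear relaxation are also the assumptions behind Eq.~(\ref{old}), and (i) corresponds to the collision-dominated regime inferred in~\cite{JAP04}. Throughout, $T$ is the temperature of the holes, which may exceed that of the lattice. Except in the second sum rule, the holes are treated as independent quasiparticles.

Transitions from the $hh1$ doublet of energy $\epsilon_{\vec k}$ to a higher state $j$ are described by the $2\times2$ matrix of cross sections
\begin{equation}
M_{j\vec k}=\frac{\pi e^2}{\epsilon_0cn\omega}\,
(\vec e\cdot\vec v_{j1})^\dagger(\vec e\cdot\vec v_{j1})\,
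\delta(\epsilon_{j\vec k}-\epsilon_{\vec k}-\hbar\omega)\;.
\label{M}
\end{equation}
Here $\vec e$ is the polarization vector, $n$ the refractive index and $\vec v_{j1}$ the row of the two velocity matrix elements. We choose the basis of the doublet so that time reversal acts on it as on a spin $1/2$. This operation replaces $\vec k$ by $-\vec k$ and $\vec e$ by $\vec e^*$, keeps the scalar part of $M$, and reverses the part proportional to the Pauli matrices $\hat{\vec\sigma}$. Consequently, the average of $M$ over a time-reversed pair of transitions has the form
\begin{equation}
\overline M_{j\vec k}=w_{j\vec k}+\xi\,\vec u_{j\vec k}\cdot\hat{\vec\sigma}\;,
\qquad |\vec u_{j\vec k}|\le w_{j\vec k}\;,
\label{Mbar}
\end{equation}
where $\xi$ is the degree of circular polarization. All information on the spin selection rules is contained in the vectors $\vec u_{j\vec k}$, which we leave arbitrary.

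We take $\mathrm{Re}\,(e_ie_l^*)=\delta_{il}/2$, so that $w$ does not depend on $\xi$. In a QW with a vertical mirror plane, such as a (113)-grown one, fully polarized light with the axes of its ellipse at $45^\circ$ to this plane is equivalent. Its additional term in $w$ is odd under the reflection and drops out of all sums below. We therefore refer to $\xi=0$ as linear polarization.

Let $\rho_{\vec k}=f_{\vec k}+\vec s_{\vec k}\cdot\hat{\vec\sigma}$ be the density matrix of $hh1$ and $f_{j\vec k}$ the occupation of the final state. By the golden rule, light changes $\rho_{\vec k}$ at the rate $-(\Phi/2)\sum_j\{M_{j\vec k},\rho_{\vec k}-f_{j\vec k}\}$. According to (i), $\rho_{\vec k}$ is the Fermi function of the matrix $\epsilon_{\vec k}-\mu-\vec\mu_s\cdot\hat{\vec\sigma}$. It is even in $\vec k$, so $M$ may be replaced by $\overline M$ in sums over $\vec k$, which are taken per unit area. For the absorbance $A=\alpha L_W$ and the spin density $\vec S=2\sum_{\vec k}\vec s_{\vec k}$ this gives
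\begin{align}
A&=2\sum_{j\vec k}\left[w_{j\vec k}(f_{\vec k}-f_{j\vec k})
+\xi\,\vec u_{j\vec k}\cdot\vec s_{\vec k}\right],
\label{A}\\
\frac{d\vec S}{dt}&=-\hat\tau_s^{-1}\vec S
-2\Phi\sum_{j\vec k}\left[w_{j\vec k}\,\vec s_{\vec k}
+\xi\,\vec u_{j\vec k}(f_{\vec k}-f_{j\vec k})\right].
\label{S}
\end{align}
Virtual transitions add a precession of $\vec S$ in a light-induced field. By the same symmetry this field is proportional to $\xi\Phi$, so the precession term is of second order both in $\xi$ and in $\Phi$.

We first solve Eq.~(\ref{S}) to first order in $\xi$ at arbitrary intensity. To this order $T$, $f_{j\vec k}$ and the $hh1$ density $p=2\sum_{\vec k}f_{\vec k}$ are the same as for linear polarization, because the particle and energy balances contain $\xi$ and $\vec S$ only quadratically. A small $\vec\mu_s$ acts on each spin branch like a shift of $\mu$, whence $\vec s_{\vec k}=\vec S\,\partial f_{\vec k}/\partial p$. We introduce
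\begin{equation}
\sigma_d=2\sum_{j\vec k}w_{j\vec k}\frac{\partial f_{\vec k}}{\partial p}
=L_W\frac{\partial\alpha}{\partial p}\;,\qquad
\vec g=2\sum_{j\vec k}\vec u_{j\vec k}(f_{\vec k}-f_{j\vec k})\;,
\label{sigma}
\end{equation}
where $\alpha$ refers to linear polarization. Derivatives with respect to $p$ are taken at fixed $T$, $f_{j\vec k}$ and subband structure. The differential cross section $\sigma_d$ is the counterpart of the differential gain of a semiconductor laser. The steady state obeys $(\hat\tau_s^{-1}+\Phi\sigma_d)\vec S=-\xi\Phi\vec g$, and its components along the principal axes are
\begin{equation}
S_a=-\frac{\xi\,\Phi\,g_a\tau_a}{1+I/I_a}\;,\qquad
I_a=\frac{\hbar\omega}{\sigma_d\tau_a}\;.
\label{sol}
\end{equation}
Thus the selection rules fix the size and direction of the spin but are absent from the saturation intensities.

The same intensities govern the photocurrent, provided light does not affect momentum relaxation. To first order in $\xi$ the helicity-dependent current is $j=c_0\xi\Phi+(\Phi\vec c_1+\vec c_2)\cdot\vec S$. The three terms are the circular photogalvanic current, its change by the accumulated spin, and the spin-galvanic current. Inserting Eq.~(\ref{sol}) yields
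\begin{equation}
\frac{j}{\xi I}=C_0+\sum_a\frac{C_a}{1+I/I_a}\;,
\label{j}
\end{equation}
where only the amplitudes $C_0$ and $C_a$ depend on band mixing at given $\sigma_d$ and $\tau_a$. If one spin component is excited, we write $I_a=I_{ss}$ and $\tau_a=\tau_s$ and arrive at our main result,
\begin{equation}
\tau_s=\frac{\hbar\omega}{L_W\,(\partial\alpha/\partial p)\,I_{ss}}
=\frac{\tau_s^{(0)}}{\kappa}\;,\qquad
\kappa=\frac{p_s}{\alpha_0}\frac{\partial\alpha}{\partial p}\;.
\label{new}
\end{equation}
The parameters in Eqs.~(\ref{sol})--(\ref{new}) are those of the illuminated gas. They are independent of $I$ well below the saturation intensity $I_{se}$ of linearly polarized radiation, or if additional heating keeps $T$ and the subband populations constant.

The factor $\kappa$ can be far from unity. Let only $hh1$ be occupied, with a parabolic dispersion and Fermi energy $E_F=yk_BT$. The occupation at the subband bottom is then $1-e^{-y}$, and $\partial f/\partial p=y f(1-f)/[p\,(1-e^{-y})]$. Denoting by $\langle\dots\rangle$ the average with weight $wf$, we find
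\begin{equation}
\kappa=\frac{y\,\langle1-f\rangle}{1-e^{-y}}\;,\qquad
\frac{y}{e^y-1}\le\kappa\le\frac{y}{1-e^{-y}}\;.
\label{kappa}
\end{equation}
The bounds follow from $e^{-y}\le1-f\le1$. They are approached by a narrow line starting at the subband bottom or far above the Fermi level, respectively. For $p_s=1.66\cdot10^{11}$~cm$^{-2}$ as in~\cite{Schneider03}, an assumed mass of $0.2\,m_0$ and $T=4.2$~K, one has $y=5.5$, and $\kappa$ ranges from 0.02 to 5.5.

For a broad line the range is smaller. A constant $w$ gives $\kappa=1$. A matrix element linear in $\vec k$, as for $hh1\to lh1$ in a symmetric QW, gives $w\propto\epsilon$, with $\epsilon$ counted from the subband bottom. Then $A$ is proportional to the kinetic energy, whose derivative with respect to $\mu$ is $p$. Hence
\begin{equation}
A\propto U(y)=\int_0^y\frac{t\,dt}{1-e^{-t}}\;,\qquad
1\le\kappa=\frac{yU'(y)}{U(y)}\le2\;,
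\label{broad}
\end{equation}
where the inequalities hold because $U'$ increases and $U'/y$ decreases. At $y=5.5$ this gives $\kappa=1.8$.

In the opposite, non-degenerate limit $f_{j\vec k}=e^{-\hbar\omega/k_BT}f_{\vec k}$ on resonance, and $\kappa=(p_s/p)/(1-e^{-\hbar\omega/k_BT})$. The stimulated emission factor appears in the rate equation of~\cite{PRL02}, where it is approximated by unity. For $\hbar\omega=8.4$~meV and $T=120$~K it alone amounts to 1.8.

A mixing factor of the kind proposed in~\cite{Schneider03} does appear in a different quantity, the initial slope of the absorption. To first order in $I$, heating is the same for all $\xi$, and Eqs.~(\ref{A}) and (\ref{sol}) give
\begin{equation}
A(\xi)-A(0)=\xi\,\vec S\cdot\frac{\partial\vec g}{\partial p}
=-\frac{\xi^2\Phi}{2}\sum_a\tau_a\frac{\partial g_a^2}{\partial p}\;.
\label{slope}
\end{equation}
For one component with a density-independent efficiency $\eta=g/A$, the relative change is $-\xi^2\eta^2I/I_{ss}$, so the factor is $\eta^{-2}$. In general the slope can even change sign. In a degenerate gas this happens when the states at the Fermi level have a selectivity opposite to the average one. Unlike $I_{ss}$, the initial slope is therefore not a measure of $\tau_s$ by itself.

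We now turn to arbitrary $\xi$. As in earlier work, we assume here that a single spin component is involved, i.e., that all $\vec u_{j\vec k}$ and the light-induced field lie along one principal axis. Consider first non-degenerate holes whose final states share one quasi-Fermi level and the temperature $T$. Then $f_{j\vec k}=\vartheta f_{\vec k}$ on resonance, with a constant $\vartheta$, and $s_{\vec k}=Sf_{\vec k}/p$ holds exactly. With $N=(1-\vartheta)p$ and $\eta=\sum uf/\sum wf$, Eqs.~(\ref{A}) and (\ref{S}) yield
\begin{equation}
S=-\xi\eta N\frac{I}{I+I_{ss}}\;,\qquad
A=\sigma_dN\left(1-\xi^2\eta^2\frac{I}{I+I_{ss}}\right).
\label{boltz}
\end{equation}
Heating makes $N$, $\sigma_d$, $\eta$ and $I_{ss}$ unknown functions of the intensity. However, as long as the non-radiative rates do not depend on $S$, the state of the gas apart from its spin is determined by the absorbed power $AI$. If $I$ is readjusted for each $\xi$ to keep this power fixed, all four parameters remain constant. Equating $AI$ to its value at $\xi=0$, where $I=I_{\rm lin}$, we obtain
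\begin{equation}
\frac{\xi^2I^2}{I-I_{\rm lin}}=\frac{I+I_{ss}}{\eta^2}\;.
\label{power}
\end{equation}
The left-hand side, plotted against $I$, is a straight line with slope $\eta^{-2}$ that crosses the axis at $-I_{ss}$. Both quantities are thus obtained at one hole temperature, for any law of energy relaxation. For $\xi=\eta=1$, Eq.~(\ref{power}) reduces to $I_{\rm lin}^{-1}=I^{-1}+I_{ss}^{-1}$. With $A(0)\propto(1+I_{\rm lin}/I_{se})^{-1}$ this reproduces the addition of $I_{se}^{-1}$ and $I_{ss}^{-1}$ found in~\cite{PRL02}.

For a degenerate gas at $\xi=1$ the saturation curve is no longer of the form~(\ref{j}), but its half-value point can be bounded. Let $T$ be fixed, the final states empty and $hh1$ parabolic. The absorbance of a spin branch containing the density $q$ is $a_\pm(q)=\sum_{j\vec k}(w_{j\vec k}\pm u_{j\vec k})f_{\vec k}$, with $f_{\vec k}$ the corresponding Fermi function. In terms of the polarization $P=-S/p_s$, Eq.~(\ref{S}) becomes
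\begin{equation}
\frac{p_sP}{\tau_s}=\Phi A_0\,h(P)\;,\qquad
h(P)=\frac{a_+\big(\tfrac{p_s}{2}(1-P)\big)-a_-\big(\tfrac{p_s}{2}(1+P)\big)}{A_0}\;,
\label{h}
\end{equation}
with $A_0=\alpha_0L_W$. The function $h$ decreases from $h(0)=\eta>0$, so the solution is unique. If the current follows the spin generation rate~\cite{PRL02}, then $j/I\propto h$. It drops to one half at the intensity $I_{1/2}$ where $h(P_{1/2})=\eta/2$. Using $I_{1/2}$ in Eq.~(\ref{old}), one has $\tau_s/\tau_s^{(0)}=2P_{1/2}/\eta$.

Let $w_\pm(\epsilon)$ be the averages of $\sum_j(w\pm u)$ over constant-energy contours. Suppose that $w_\pm$ does not decrease and $w_\pm/\epsilon$ does not increase with $\epsilon$. This covers a broad line with any positive combination of constant and $k^2$ terms. Two increasing functions have a non-negative covariance, so $\langle1-f\rangle$ lies between its values for $w=\mathrm{const}$ and $w\propto\epsilon$. Equations~(\ref{kappa}) and (\ref{broad}) then give $1\le d\ln a_\pm/d\ln q\le2$ at every density. Integrating from $q=p_s/2$, where $a_\pm=A_0(1\pm\eta)/2$, we find $\eta(1+P^2)-2P\le h(P)\le\eta-P$. Setting $h=\eta/2$ leads to
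\begin{equation}
\frac{1}{1+\sqrt{1-\eta^2/2}}\le\frac{\tau_s}{\tau_s^{(0)}}\le1\;.
\label{half}
\end{equation}
The upper bound is attained for constant $w_\pm$, the lower one for $w_\pm\propto\epsilon$ at $T\to0$. The lower bound equals 0.55 for $\eta=0.8$ and always exceeds $1/2$. In this class, imperfect selection rules never raise $I_{1/2}$ above the value $\hbar\omega p_s/(A_0\tau_s)$ of the ideal model.

Since Eq.~(\ref{new}) contains $w$ but not $\vec u$, the calculation of the absorption can be replaced by a sum rule. We use the Luttinger model with parameters independent of $z$ and an arbitrary potential $V(z)$. It is convenient to write it with five anticommuting Hermitian matrices $\vec\Lambda$ of unit square~\cite{Murakami},
\begin{equation}
H=\frac{\hbar^2}{2m_0}\Big[\gamma_1K^2
-2\sum_{il}K_iK_l\,\vec D_{il}\cdot\vec\Lambda\Big]+V(z)\;,
\qquad \vec K=(k_x,k_y,\hat k_z)\;.
\label{H}
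\end{equation}
The five-component vectors $\vec D_{il}=\vec D_{li}$ are defined in the cubic axes $1,2,3$ by
\begin{multline}
\sum_{il}K_iK_l\vec D_{il}=\Big(\sqrt3\gamma_3K_2K_3,\ \sqrt3\gamma_3K_3K_1,\ \sqrt3\gamma_3K_1K_2,\\
\tfrac{\sqrt3}{2}\gamma_2(K_1^2-K_2^2),\ \tfrac12\gamma_2(2K_3^2-K_1^2-K_2^2)\Big)\;,
\label{D}
\end{multline}
and $\vec D_{xx}+\vec D_{yy}+\vec D_{zz}=0$ in any frame. We set $\gamma=|\vec D_{zz}|$ and $\Lambda_0=\vec D_{zz}\cdot\vec\Lambda/\gamma$. At $\vec k=0$ each eigenstate is a scalar envelope times a constant spinor, with $\Lambda_0=1$ for heavy and $\Lambda_0=-1$ for light holes. This includes the mixing at $\vec k=0$ exactly.

Second-order perturbation theory in the in-plane wave vector gives the effective-mass sum rule (for electron subbands see~\cite{Sirtori}). Averaged over the doublet, it reads
\begin{equation}
\hbar^2\sum_j\sum_{i=x,y}\frac{v_{j1,i}\,v_{j1,i}^\dagger}{\epsilon_{j\vec k}-\epsilon_{\vec k}}
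=\langle\nabla_{\vec k}^2H\rangle_{hh1}-\nabla_{\vec k}^2\epsilon_{\vec k}\;,
\qquad
\nabla_{\vec k}^2H=\frac{2\hbar^2}{m_0}(\gamma_1+\gamma\Lambda_0)\;.
\end{equation}
By Eq.~(\ref{M}), the left-hand side equals $4\hbar^2\epsilon_0cn/(\pi e^2)$ times $\int d\omega\sum_jw_{j\vec k}$. Multiplying by $2\,\partial f_{\vec k}/\partial p$, summing over $\vec k$ and using Eq.~(\ref{new}), we obtain at fixed $T$ and $p$
\begin{align}
\tau_s&=\frac{2\epsilon_0cn\,m_0}{\pi e^2F}\int\frac{\hbar\omega\,d\omega}{I_{ss}(\omega)}\;,
\label{sum1}\\
F&=2\sum_{\vec k}\frac{\partial f_{\vec k}}{\partial p}
\Big[\gamma_1+\gamma(1-2\ell_{\vec k})-\frac{m_0}{2\hbar^2}\nabla_{\vec k}^2\epsilon_{\vec k}\Big]\;.
\nonumber
\end{align}
The integral covers all transitions from $hh1$, and $\ell_{\vec k}$ is the weight of $\Lambda_0=-1$ in this subband. The line shapes and the structure of the higher subbands have dropped out. Near the subband bottom $\ell_{\vec k}=O(k^2)$ and $F\to\gamma_1+\gamma-m_0(m_x^{-1}+m_y^{-1})/2$. Only the bulk parameters and the in-plane masses $m_x,m_y$ of $hh1$ are then needed.

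To be measurable, $I_{ss}$ requires lines that orient the spin. Their selection rules at $\vec k=0$ can be found for every growth direction (the dependence on linear polarization was studied in~\cite{orient}). There the velocity is $v_i=-(2\hbar/m_0)\hat k_z\,\vec D_{iz}\cdot\vec\Lambda$. We decompose
\begin{equation}
\vec D_{iz}=\beta_i\vec D_{zz}/\gamma+\vec t_i\;,\qquad
\vec t_i\cdot\vec D_{zz}=0\;,\qquad i=x,y\;,
\end{equation}
and choose the in-plane axes so that $\vec t_x\cdot\vec t_y=0$. The first term acts as a scalar on heavy holes and produces transitions $hh1\to hh\nu$ with $\eta=0$. By the Thomas--Reiche--Kuhn rule these contribute $2(\beta_x^2+\beta_y^2)/(\gamma_1-2\gamma)$ to $F$ for any $V(z)$. Near the subband bottom they may thus be omitted from the integral in Eq.~(\ref{sum1}) if $F$ is reduced by this amount.

The second term anticommutes with $\Lambda_0$ and drives the transitions $hh1\to lh\nu$. For these, $M$ is proportional to $(t_x^2+t_y^2)/2+i\xi(\vec t_x\cdot\vec\Lambda)(\vec t_y\cdot\vec\Lambda)$, where $t_i=|\vec t_i|$. The operator multiplying $\xi$ is Hermitian, commutes with $\Lambda_0$, is traceless on each doublet and has the square $t_x^2t_y^2$. Therefore the mean squared velocity matrix element and the efficiency are
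\begin{equation}
v_\nu^2=\frac{2\hbar^2}{m_0^2}\,(t_x^2+t_y^2)\,
\big|\langle\varphi_{l\nu}|\hat k_z|\varphi_{h1}\rangle\big|^2\;,\qquad
\eta=\frac{2t_xt_y}{t_x^2+t_y^2}\;,
\label{eta}
\end{equation}
where $\varphi$ are the envelopes. The efficiency is independent of $V(z)$ and $\nu$.

To bound it, we write $\vec D_{il}=G\vec D^0_{il}$ with $G=\mathrm{diag}(\gamma_3,\gamma_3,\gamma_3,\gamma_2,\gamma_2)$. The vectors $\vec D^0_{il}$ belong to the spherical model, so in every frame $|\vec D^0_{iz}|=\sqrt3/2$ and $\vec D^0_{iz}\cdot\vec D^0_{zz}=0$. Now $t_i=\min_r|G(\vec D^0_{iz}-r\vec D^0_{zz})|$. Taking $r=0$ shows that $t_i\le(\sqrt3/2)\max(\gamma_2,\gamma_3)$, and orthogonality shows that $t_i\ge(\sqrt3/2)\min(\gamma_2,\gamma_3)$. Hence
\begin{equation}
\eta\ge\frac{2\gamma_2\gamma_3}{\gamma_2^2+\gamma_3^2}
\label{bound}
\end{equation}
for all growth directions. For GaAs ($\gamma_2=2.1$, $\gamma_3=2.9$) the bound is 0.95.

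For an $(hhl)$ QW tilted by $\theta$ from (001), let $x$ lie in the mirror plane and put $\delta=\gamma_3^2-\gamma_2^2$. Equation~(\ref{D}) gives $\beta_y=0$ and
\begin{align}
\gamma^2&=\gamma_2^2+3\delta\sin^2\theta\,(\cos^2\theta+\tfrac14\sin^2\theta)\;,
&\beta_x&=\tfrac12\,d\gamma/d\theta\;,\nonumber\\
t_x^2&=\tfrac34(\gamma_3^2-3\delta\sin^2\theta\cos^2\theta)-\beta_x^2\;,
&t_y^2&=\tfrac34(\gamma_3^2-\delta\sin^2\theta)\;.
\end{align}
Equality in Eq.~(\ref{bound}) is reached for (110). For (113) GaAs, $\sin^2\theta=2/11$, so that $t_x^2=4.52$, $t_y^2=5.76$ and $\eta=0.993$. The mixing at $\vec k=0$ thus leaves the allowed heavy-to-light hole lines almost perfectly selective. This statement does not extend to $hh1\to lh1$ in a symmetric QW, which is forbidden at $\vec k=0$ by parity. Equations~(\ref{sol})--(\ref{new}) apply to that line as well.

For a single allowed line, such as $hh1\to lh2$, there is a second sum rule that survives hole-hole interaction and disorder of any strength compatible with well separated lines. We take the matrix element at its $\vec k=0$ value and the final subband as empty. We further assume that the many-body Hamiltonian conserves the hole number in each subband and is invariant under separate spin rotations in them. This neglects inter-subband exchange and the dependence of the spinors on $\vec k$.

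Light then couples to the operators $B_{\lambda'\lambda}=\sum_{\vec k}b^\dagger_{\vec k\lambda'}a_{\vec k\lambda}$, where $a$ and $b$ annihilate holes in the initial and final subbands and $\lambda,\lambda'$ are spin indices. With the quantization axis along $\vec S$, the spin symmetry makes the thermal correlation functions $\langle B^\dagger(t)B\rangle$ diagonal in both indices and independent of $\lambda'$. Let $C_\lambda(\hbar\omega)$ be their spectral densities per unit area. The golden rule gives Eqs.~(\ref{A}) and (\ref{S}) again, with $\sum_{\vec k}\rho_{\vec k}\,\delta(\epsilon_{j\vec k}-\epsilon_{\vec k}-\hbar\omega)$ replaced by $\mathrm{diag}(C_\uparrow,C_\downarrow)$. Equation~(\ref{sol}) therefore remains valid with
\begin{equation}
\sigma_d=\frac{\pi e^2v_\nu^2}{\epsilon_0cn\omega}\,
\frac{\partial(C_\uparrow-C_\downarrow)}{\partial S}\bigg|_{S=0}\;.
\end{equation}
This contains the spin-dependent exchange shift of the line and need not be positive at every frequency. Because the final subband is empty, $\int C_\lambda\,d(\hbar\omega)$, the equal-time correlator, is exactly the density of holes with spin $\lambda$. The derivative of $C_\uparrow-C_\downarrow$ thus integrates to one, and
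\begin{equation}
\tau_s=\frac{\epsilon_0cn\,\hbar^2}{\pi e^2v_\nu^2}
\int_{\rm line}\frac{\omega^2\,d\omega}{I_{ss}(\omega)}\;.
\label{sum2}
\end{equation}
The prefactor is independent of the interaction, the line width, the degeneracy and the selection rule. For $hh1\to lh2$ in a deep rectangular well the envelope matrix element in Eq.~(\ref{eta}) is $8/(3L_W)$, so that $v_2^2=128\,\hbar^2(t_x^2+t_y^2)/(3m_0L_W)^2$. The dependence of $\tau_s$ on the QW width then follows directly from $L_W^2\int\omega^2d\omega/I_{ss}$.

The numerical values of $\kappa$ given above illustrate limiting cases and are not a re-evaluation of the data of~\cite{Schneider03,JAP04}. That would require $\partial\alpha/\partial p$ at the actual hole temperature, while Eqs.~(\ref{sum1}) and (\ref{sum2}) call for measurements with a tunable source. Assumption (ii) also remains to be tested. If returning holes keep a fraction $m$ of their spin, the optical term in Eq.~(\ref{S}) is multiplied by $1-m$, and bleaching measures $(1-m)\tau_s$.

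\end{document}
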